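\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\Rr}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{criterion}{Keum's criterion}

\begin{document}
\title[Singular K3 Covers of Enriques Surfaces]
{Singular K3 Covers of Enriques Surfaces: A Short Proof of Sert\"oz's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Sert\"oz's classification of the singular K3
surfaces that doubly cover an Enriques surface, in which two embeddings
produce all the covers and one inequality accounts for the three
exceptional surfaces.
\end{abstract}
\maketitle


\section{Introduction}

Let $X$ be a singular K3 surface, that is, a complex K3 surface of Picard
number $20$. Its transcendental lattice $T_X$ is even and positive
definite of rank $2$. We fix a basis $\{u,v\}$ of $T_X$, write the
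intersection matrix as
\begin{equation}\label{eq:T}
\begin{pmatrix} 2a & c \\ c & 2b \end{pmatrix},
\end{equation}
and put $Q(x,y)=ax^2+cxy+by^2$.

Write $U$ for the hyperbolic plane and $E_8$ for the negative definite
root lattice of that type. For a lattice $K$, let $K(2)$ be $K$ with its
form doubled, and set
\[ \Lambda^-=U\oplus U(2)\oplus E_8(2). \]
Building on work of Horikawa and Nikulin, Keum \cite[Theorem 1]{keum}
translated the existence of an Enriques quotient into lattice theory. For
singular K3 surfaces his result reads as follows.

\begin{criterion}
The surface $X$ doubly covers an Enriques surface exactly when $T_X$ has
a primitive embedding into $\Lambda^-$ whose image is orthogonal to no
vector of self intersection $-2$.
\end{criterion}

Keum used his criterion to treat Kummer surfaces, which give case {\bf I}
below. Sert\"oz \cite{sertoz} then decided for which $a,b,c$ such an
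embedding exists.

\begin{theorem}[Sert\"oz]\label{thm:main}
A singular K3 surface $X$ with transcendental lattice \eqref{eq:T}
doubly covers an Enriques surface in each of the following cases.
\begin{itemize}
\item[\bf I] All of $a,b,c$ are even.
\item[\bf II] $ab$ is even and $c$ is odd.
\item[\bf III-1] $c$ is even, $a$ and $b$ are not both even, and $1$ is
not a value of $Q$.
\item[\bf III-2] $c$ is even, $a$ and $b$ are not both even, $1$ is a
value of $Q$, and $4ab-c^2\notin\{4,8,16\}$.
\end{itemize}
It covers no Enriques surface in the two cases that remain.
\begin{itemize}
\item[\bf III-3] $c$ is even, $a$ and $b$ are not both even, $1$ is a
value of $Q$, and $4ab-c^2\in\{4,8,16\}$.
\item[\bf IV] All of $a,b,c$ are odd.
\end{itemize}
\end{theorem}

The difficulty lies in {\bf III-2} and {\bf III-3}. Sert\"oz transfers
both to the odd unimodular hyperbolic lattice of rank $11$ and invokes
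Vinberg's fundamental domain \cite{vinberg}. He obtains {\bf III-2} from
a table of fourteen infinite families and three further vectors, and
{\bf III-3} from six formulas for the extremal norms on slices of the
domain. Later, Hulek and Sch\"utt \cite{hs} constructed Enriques
involutions geometrically on all but $61$ or $62$ of the singular K3
surfaces that have one. Brandhorst, Sonel and Veniani \cite{bsv} extended
the classification to all Picard numbers, using discriminant forms, the
mass formula and a computer enumeration. See also \cite{lee} for Picard
number $19$ and \cite{sonel} for an elementary approach to the embedding
conditions.

Our proof needs no fundamental domain and no enumeration. For {\bf III-2}
we write down a single embedding directly in $\Lambda^-$ and check it with
the identity \eqref{eq:nine}. For {\bf III-3} we use two reflections and
the inequality \eqref{eq:adjoint}. These two arguments are the new part of
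the paper. Apart from Keum's criterion, which is also the starting point
of \cite{sertoz} and \cite{bsv}, we quote only one textbook fact, likewise
used in \cite{sertoz}: an indefinite unimodular lattice of signature
$(r,s)$ with $r-s\not\equiv0\pmod 8$ is isomorphic to
$\langle1\rangle^r\oplus\langle-1\rangle^s$, see
\cite[Chapter V, \S2]{serre}.

We retain from \cite{sertoz} the parity argument for {\bf IV}, the
reduction of {\bf III-3} to a lattice of rank $11$, and the embedding used
for {\bf III-1}, which turns out to settle {\bf I} and {\bf II} as well.
Everything retained is proved again here, and other borrowed ideas are
credited where they occur.


\section{Parities in $\Lambda^-$}

Let $\{u_1,u_2\}$ and $\{v_1,v_2\}$ be the standard isotropic bases of $U$
and $U(2)$, so that $u_1\cdot u_2=1$ and $v_1\cdot v_2=2$. For $e\in E_8$
let $|e|$ be its Euclidean length, with roots of length $\sqrt2$. Thus
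$|e|^2$ is an even integer, and $e\cdot e=-2|e|^2$ in $\Lambda^-$. A
general vector of $\Lambda^-$ and its self intersection are given by
\begin{equation}\label{eq:norm}
\begin{aligned}
f&=pu_1+p'u_2+qv_1+q'v_2+e,\\
\tfrac12\,f\cdot f&=pp'+2qq'-|e|^2 .
\end{aligned}
\end{equation}
We put $L=\langle1\rangle\oplus\langle-1\rangle^{10}$. The unimodular
lattice $I$ in the next proof is the one Allcock \cite{allcock} associates
with $\Lambda^-$.

\begin{lemma}\label{lem:parity}
Let $\alpha,\beta\in\Lambda^-$.
\begin{itemize}
\item[(i)] If $\alpha\cdot\alpha\equiv\beta\cdot\beta\equiv2\pmod4$, then
$\alpha\cdot\beta$ is even.
\item[(ii)] If $\alpha\cdot\alpha=2$, then the orthogonal complement
$\alpha^\perp\subset\Lambda^-$ is isomorphic to $L(2)$.
\end{itemize}
\end{lemma}

\begin{proof}
The vectors with $p\equiv p'\pmod 2$ form a sublattice $M$, spanned by
$u_1+u_2$, $u_1-u_2$ and $U(2)\oplus E_8(2)$. Hence $M=I(2)$, where
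\[ I=\langle1\rangle\oplus\langle-1\rangle\oplus U\oplus E_8 \]
is unimodular of signature $(2,10)$. By \eqref{eq:norm}, a vector with
self intersection $2$ modulo $4$ has $p$ and $p'$ odd, so it lies in $M$.
All products in $M$ are even, which gives (i).

In (ii) the first two coordinates of $\alpha$ are odd, so
$\alpha\cdot f\equiv p+p'\pmod2$ for every $f$. Therefore $M$ contains
$\alpha^\perp$ as well as $\alpha$. In $I$ the vector $\alpha$ has self
intersection $1$, so it spans an orthogonal direct summand. Its complement
in $I$ is then unimodular of signature $(1,10)$, hence isomorphic to $L$.
\end{proof}


\section{Two Lemmas on Unimodular Lattices}

The first lemma will produce covers and the second will rule them out. The
first belongs to the well known description of $E_8/3E_8$.

\begin{lemma}\label{lem:E8}
For each $n\in\{4,6,8\}$ there is a vector $w\in E_8$ such that $|w|^2=n$
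and $|w-3e|^2\geq n$ for all $e\in E_8$.
\end{lemma}

\begin{proof}
The Dynkin diagram of $E_8$ has four pairwise nonadjacent nodes. Let $w$
be the sum of $n/2$ of the corresponding simple roots. Then $w$ is
primitive and $|w|^2=n$. Suppose that $w'=w-3e$ is shorter than $w$. Since
$E_8$ is even, $|w'|^2\equiv|w|^2\pmod 6$, so $|w'|^2\leq2$. As $e\neq0$,
\[ 3\sqrt2\leq|3e|=|w-w'|\leq|w|+|w'|\leq\sqrt8+\sqrt2=3\sqrt2 . \]
Equality throughout forces $w=-2w'$, whereas $w$ is primitive.
\end{proof}

The two reflections in the next proof come from Vinberg's list
\cite{vinberg}, as do the corresponding inequalities in \cite{sertoz}. We
need to know only that they are isometries. The estimate that follows them
is modelled on Noether's inequality for plane Cremona transformations.

\begin{lemma}\label{lem:L}
Every $x\in L$ with $x\cdot x\in\{1,2,4\}$ is orthogonal to a vector of
$L$ with self intersection $-1$.
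\end{lemma}

\begin{proof}
Use coordinates in which $x\cdot y=x_0y_0-x_1y_1-\dots-x_{10}y_{10}$.
Suppose that $N=x\cdot x$ is positive and that $x$ is orthogonal to no
vector of self intersection $-1$. We show that $N\neq1,2,4$.

Move $x$ by an isometry of $L$ so that $x_0$ is positive and as small as
possible. No other coordinate vanishes, by hypothesis, so after sign
changes and a permutation we have $x_1\geq\dots\geq x_{10}\geq1$. The
vectors
\[ \rho=(1,1,1,1,0,\dots,0),\qquad \kappa=(3,1,\dots,1) \]
satisfy $\rho\cdot\rho=-2$ and $\kappa\cdot\kappa=-1$. The reflections in
them are isometries of $L$, and send $x$ to $x+(x\cdot\rho)\rho$ and
$x+2(x\cdot\kappa)\kappa$. Each reflection fixes a point of the cone
$\{y\in L\otimes\Rr : y\cdot y>0\}$, hence preserves each of its two
components $y_0>0$ and $y_0<0$. Minimality of $x_0$ thus gives
$x\cdot\rho\geq0$ and $x\cdot\kappa\geq0$. Since $x\cdot\kappa\neq0$ by
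hypothesis, we have
\[ x_0\geq x_1+x_2+x_3\geq3,\qquad d:=x\cdot\kappa\geq1 . \]

Put $t=x_3$. For $i\geq3$ we have $(x_i-1)(x_i-t)\leq0$. For $i=1,2$ we
have $x_i-1\leq x_0-3$ and $x_i-t\geq0$. Therefore
\begin{align*}
\sum_{i=1}^{10}(x_i-1)(x_i-t)&\leq(x_0-3)(x_1+x_2-2t)\\
&\leq(x_0-3)(x_0-3t).
\end{align*}
In other words,
\begin{equation}\label{eq:adjoint}
0\leq(x-\kappa)\cdot(x-t\kappa)=N-(t+1)d-t .
\end{equation}
As $t\geq1$, this gives $N\geq2d+1\geq3$. Finally, $N$ and $d$ are both
congruent to $x_0+\dots+x_{10}$ modulo $2$. So if $N$ is even, then
$d\geq2$ and $N\geq5$.
\end{proof}


\section{The case when $c$ is even and $Q$ represents $1$}

Here $a$ and $b$ cannot both be even, so this case consists precisely of
{\bf III-2} and {\bf III-3}. The lattice $T_X$ contains a vector of self
intersection $2$. All products in $T_X$ are even, so this vector spans an
orthogonal direct summand. We may therefore change the basis $\{u,v\}$ so
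that
\[ u\cdot u=2,\qquad u\cdot v=0,\qquad v\cdot v=2N, \]
and comparing determinants gives $4N=4ab-c^2$.

\subsection{$N$ is $1$, $2$ or $4$}
\mbox{} \\
Let $\phi:T_X\to\Lambda^-$ be any embedding. By Lemma~\ref{lem:parity}(ii)
we can identify $\phi(u)^\perp$ with $L(2)$, and $\phi(v)$ becomes a
vector of $L$ with self intersection $N$. Lemma~\ref{lem:L} provides a
vector orthogonal to it with self intersection $-1$ in $L$. In $\Lambda^-$
this vector has self intersection $-2$ and is orthogonal to $\phi(T_X)$.

Keum's criterion now gives {\bf III-3}.

\subsection{$N$ is not $1$, $2$ or $4$}
\mbox{} \\
According as $N\equiv0$, $2$ or $1\pmod3$, let $n=8$, $6$ or $4$. By
assumption $N$ is at least $3$, $5$ or $7$ respectively, so that
\begin{equation}\label{eq:bounds}
N\geq3,\qquad N+n\geq11 .
\end{equation}
Let $j\in\{1,2\}$ have the parity of $N$. Then $N+n+j^2$ is divisible by
$2$ and by $3$, say $N+n+j^2=6k$. With $w$ as in Lemma~\ref{lem:E8}, put
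\begin{align*}
\phi(u)&=u_1+u_2,\\
\phi(v)&=j(u_1-u_2)+3v_1+kv_2+w .
\end{align*}
These vectors are orthogonal, with self intersections $2$ and
$2(6k-j^2-n)=2N$, so $\phi$ embeds $T_X$ in $\Lambda^-$. If
$s\phi(u)+t\phi(v)\in\Lambda^-$ with $s,t$ rational, then $s\pm jt$ and
$3t$ are integers. Since $2j$ is prime to $3$, it follows that $t$, and
then $s$, is an integer. Thus $\phi$ is primitive.

Suppose that $f$, written as in \eqref{eq:norm}, is orthogonal to
$\phi(T_X)$ and that $f\cdot f=-2$. From $f\cdot\phi(u)=0$ we get $p'=-p$.
We use the isotropic vector $v_2$ to pass to a definite lattice, a device
familiar from Conway's work on hyperbolic lattices \cite[Chapter 27]{cs}.
The vector $g=q\phi(v)-3f$ is orthogonal to $v_2$, that is, it has no
$v_1$ term. So \eqref{eq:norm} gives
$\frac12\,g\cdot g=-(qj-3p)^2-|qw-3e|^2$. On the other hand,
$f\cdot\phi(v)=0$ gives $\frac12\,g\cdot g=q^2N-9$. Hence
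\begin{equation}\label{eq:nine}
q^2N+(qj-3p)^2+|qw-3e|^2=9 .
\end{equation}
By \eqref{eq:bounds} and Lemma~\ref{lem:E8}, the left side is at least
$4N\geq12$ when $|q|\geq2$, and at least $N+n\geq11$ when $q=\pm1$. So
$q=0$, and \eqref{eq:nine} becomes $p^2+|e|^2=1$. As $|e|^2$ is even,
$e=0$ and $p=\pm1$. But then
\[ 0=\tfrac12\,f\cdot\phi(v)=3q'\mp j, \]
which is impossible for $j\in\{1,2\}$.

Keum's criterion now gives {\bf III-2}.


\section{The remaining cases}

We return to the basis $\{u,v\}$ with intersection matrix \eqref{eq:T}.

\subsection{$a$, $b$ and $c$ are odd}
\mbox{} \\
Both $u$ and $v$ have self intersection $2$ modulo $4$, while $u\cdot v$
is odd. By Lemma~\ref{lem:parity}(i) there is no such pair of vectors in
$\Lambda^-$, so $T_X$ does not embed at all.

This establishes {\bf IV}.

\subsection{Cases I, II and III-1}
\mbox{} \\
In each of these cases $abc$ is even, and
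\begin{equation}\label{eq:hyp}
\text{$c$ is odd or $Q$ does not represent $1$.}
\end{equation}
Since $abc$ is even, so is one of $b$, $a$ and $a+b+c$. Replacing $(u,v)$
by $(v,u)$ or $(u,u+v)$ if necessary, we may assume that $b$ is even. This
changes neither the parity of $c$ nor the set of values of $Q$, so
\eqref{eq:hyp} still holds. Put
\begin{align*}
\phi(u)&=u_1+au_2,\\
\phi(v)&=cu_2+v_1+\tfrac b2\,v_2 .
\end{align*}
Up to the choice of basis, this is Sert\"oz's formula for {\bf III-1}. The
two vectors have intersection matrix \eqref{eq:T}. The embedding $\phi$ is
primitive, because the coefficients of $u_1$ and $v_1$ in
$s\phi(u)+t\phi(v)$ are $s$ and $t$.

A vector $f$ as in \eqref{eq:norm} is orthogonal to $\phi(T_X)$ exactly
when
\[ p'=-ap,\qquad 2q'=-cp-bq, \]
and in that case $-\frac12\,f\cdot f=Q(p,q)+|e|^2$. Suppose that
$f\cdot f=-2$. Both summands are nonnegative and $|e|^2$ is even, so
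$Q(p,q)=1$. Since $b$ is even, $p$ must be odd, and then $cp=-2q'-bq$
shows that $c$ is even. This contradicts \eqref{eq:hyp}.

Keum's criterion gives {\bf I}, {\bf II} and {\bf III-1}, and
Theorem~\ref{thm:main} is proved. \qed


\end{document}
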